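\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\tri}{\triangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Spec}{\operatorname{Spec}}
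\newcommand{\alg}{\mathrm{alg}}

\begin{document}

\title[Skeleta from non-regular triangulations]{Skeleta of Affine Hypersurfaces from Non-regular Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruddat, Sibilla, Treumann and Zaslow attached a compact space $S$ to each star triangulation of the Newton polytope of a generic hypersurface $Z\subset(\bC^*)^{n+1}$. They proved that $S$ embeds in $Z$ as a deformation retract if the triangulation is regular, and left open whether regularity is needed. We prove that $S$ is homotopy equivalent to $Z$ for every star triangulation, and that for the embedding, regularity matters only on the narrow faces of the polytope. In particular, every star triangulation gives a skeleton when the polytope is a $k$-fold dilate with $k\geq5$. This covers hypersurfaces of degree at least five in every dimension.
\end{abstract}

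\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorem of Andreotti and Frankel \cite{AF}, a smooth affine variety of complex dimension $n$ retracts onto a cell complex of real dimension at most $n$, called a \emph{skeleton}. Morse theory produces skeleta but says little about their shape. For a hypersurface in an algebraic torus, Ruddat, Sibilla, Treumann and Zaslow \cite{RSTZ} gave an explicit candidate.

Let $M\cong\bZ^{n+1}$ and $T=\Hom(M,S^1)$, and let $\tri\subset M_\bR$ be a full-dimensional lattice polytope containing $0$. A lattice triangulation $\cT_\tri$ of $\tri$ is a \emph{star triangulation} if $0$ is a vertex of every maximal simplex. The simplices not containing $0$ form a triangulation $\cT$ of $\partial\tri'$, the union of the faces of $\tri$ that miss $0$.

\begin{definition}[\cite{RSTZ}]
For $x\in\partial\tri'$ let $\tau_x$ be the smallest simplex of $\cT$ containing $x$. Put
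\[
S=S_{\tri,\cT}=\{(x,\phi)\in\partial\tri'\times T\mid \phi(v)=1\text{ for all vertices }v\text{ of }\tau_x\}.
\]
\end{definition}

Let $Z\subset(\bC^*)^{n+1}$ be a generic hypersurface with Newton polytope $\tri$. The main theorem of \cite{RSTZ} says that $S$ embeds in $Z$ as a deformation retract, provided that $\cT_\tri$ is \emph{regular}, i.e.\ cut out by a convex piecewise affine function. Whether this hypothesis can be dropped is left open there. It plays no role in the definition of $S$, but it is needed to construct the degeneration of $Z$ on which the proof rests.

\begin{definition}
A lattice polytope $G$ of dimension $j$ is \emph{wide} if $j\geq3$ and $G$ contains $m+5\sigma$ for some lattice point $m$ and some $j$-dimensional lattice simplex $\sigma$. Otherwise $G$ is \emph{narrow}.
\end{definition}

We count $\tri$ among its own faces, and write $\Vol$ for normalized volume.

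\begin{theorem}[\textbf{Main Theorem}]\label{thm:main}
Let $\cT_\tri$ be any star triangulation of $\tri$.
\begin{enumerate}
\item Both $S$ and $Z$ are homotopy equivalent to the wedge of the $n$-skeleton of $(S^1)^{n+1}$ with $\Vol(\tri)-1$ spheres of dimension $n$. Moreover, $S$ embeds in $Z\times\bR$ as a deformation retract.
\item Suppose that some regular triangulation of $\tri$ agrees with $\cT_\tri$ on all narrow faces of dimension at least $3$, or that $n\leq2$. Then $S$ embeds in $Z$ as a deformation retract.
\end{enumerate}
\end{theorem}

Part (2) contains the theorem of \cite{RSTZ}. For many polytopes it imposes no condition on the triangulation.

\begin{corollary}\label{cor:dilate}
Suppose that $\tri$ is a translate of $k\tri_0$, where $\tri_0$ is a lattice polytope and $k\geq5$. Then for every star triangulation, $S$ embeds in $Z$ as a deformation retract.
\end{corollary}

Indeed, all faces of such a polytope of dimension at least $3$ are wide. The same holds whenever these faces have lattice width greater than a constant depending only on $n$, by the flatness theorem of \cite{AHN}. For arbitrary $\tri$ and $\cT$, we may apply the Corollary to $5\tri$ and $5\cT$. It then says that the covers of $S$ and $Z$ induced by $z\mapsto z^5$ satisfy the conclusion of (2).

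\begin{example}
Let $\tri=\conv\{0,5e_1,\dots,5e_{n+1}\}$ with $n\geq2$, so that $Z$ is a quintic. Any lattice triangulation of the facet opposite to $0$ determines a star triangulation, and hence a skeleton of $Z$. For a non-regular one, place the triangle with vertices $(3,1,1)$, $(1,3,1)$, $(1,1,3)$ inside $\conv\{5e_1,5e_2,5e_3\}$. Cut the three surrounding trapezoids by cyclically arranged diagonals, and take the join with the remaining vertices.
\end{example}

The question of \cite{RSTZ} is thus settled for the homotopy type, but not completely for the embedding. If $n\geq3$ and $\cT_\tri$ is unrestricted on the narrow faces, we obtain an embedding only in $Z\times\bR$. Our embeddings are topological, and we make no claim that they are Lagrangian.

\subsection{Hypersurfaces in affine toric varieties}
Let $K=\bR_{\geq0}\tri$, and let $K_x$ be the smallest face of $K$ containing $x$. Following \cite{RSTZ}, let $S_{\tri,\cT,K}$ be the quotient of $S$ in which $(x,\phi)$ and $(x,\phi')$ are identified when $\phi=\phi'$ on $K_x\cap M$.

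\begin{theorem}\label{thm:cones}
Under the hypothesis of Theorem \ref{thm:main}(2), $S_{\tri,\cT,K}$ embeds as a deformation retract in the hypersurface of $\Spec\bC[K\cap M]$ defined by the equation of $Z$.
\end{theorem}

This applies to every star triangulation for a generic hypersurface of degree at least five in $\bC^{n+1}$. The restriction in \cite{RSTZ} on the singularities of the ambient space is also not needed.

\subsection{Surgery and the proof}
Any triangulation of $\tri$ gives a recipe for gluing finite covers of pairs of pants into a compact $2n$-manifold $Y\subset\tri\times T$. For a star triangulation, $Y$ retracts onto $S$. We show that $Y\to T$ is $n$-connected, and part (1) then follows from the freeness of projective modules over Laurent polynomial rings.

For part (2) we prove that the interior of $Y$ is homeomorphic to $Z$. Without regularity there is no algebraic family joining them. However, both are zero sets of functions on $\tri\times T$, and a homotopy of functions gives a bordism. We turn this bordism into a product one face at a time. Over edges and polygons, bistellar flips suffice. Over a face of higher dimension there is a surgery obstruction, which vanishes if the hypersurface attached to the face has enough hyperbolic planes in its intersection form. A wide face has enough, because it supports polynomials with quintic singularities.

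\subsection{Related work}
Gammage and Shende \cite{GS} and Zhou \cite{Zh} showed that $S$ is a Lagrangian skeleton, and Ko\v{z}evnikov \cite{Ko} treated Batyrev--Borisov complete intersections. These works use regular triangulations, and I know of no earlier publication that proves either part of Theorem \ref{thm:main} without regularity. Reduction to the regular case by flips alone is not available in general, since flip graphs can be disconnected \cite{Sa}, already in dimension four \cite{FS}.

The manifold $Y$ comes from Viro's patchworking \cite{Vi}, and Lemma \ref{lem:viro} is a form of his theorem. The closest precedent for our approach is the work of Itenberg and Shustin \cite{IS}, who patchworked complex hypersurfaces of projective space from non-regular subdivisions. They showed that these have the homology of algebraic hypersurfaces, and that the curves and surfaces among them are homeomorphic to algebraic ones. The description of the coamoeba of a hyperplane that we use is well known, see e.g.\ \cite{KZ}. Part (1) resembles Hattori's theorem on generic arrangements \cite{Ha}.

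The surgery theory is Kreck's \cite{Kr}, who also applied it to complete intersections. The cancellation theorem is due to Crowley and Sixt \cite{CS}. Induction over faces follows the pattern of Wall's surgery on $n$-ads \cite{Wa}.

\subsection{Notation and conventions}
Put $A=\tri\cap M$, $N_\bR=\Hom(M,\bR)$ and $I=[0,1]$. For a face $G$ of $\tri$, let $M_G=M\cap\bR(G-G)$ and $T_G=\Hom(M_G,S^1)$. The kernel $T^G$ of $T\to T_G$ is a torus, and $T\cong T_G\times T^G$. We order the vertices of $\tri$ and let $m_G$ be the first vertex of $G$. A \emph{subcomplex} $\cK$ is a set of faces of $\tri$ closed under taking faces, and $|\cK|$ is their union. Triangulations have their vertices in $A$.

A Laurent polynomial $f=\sum_{v\in A}c_vz^v$ is \emph{nondegenerate} if no truncation $f_G=\sum_{v\in G}c_vz^v$ has a singular zero in the torus. Such polynomials form a nonempty Zariski open subset of $\bC^A$ \cite[Ch.~10]{GKZ}. By a \emph{generic} hypersurface we mean the zero set of any of them.

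Manifolds are topological. Closed inclusions of locally compact semialgebraic sets are cofibrations, so homotopy equivalences between such sets can be glued. We use two more standard facts. A continuous surjection of compact polyhedra with convex fibers is a homotopy equivalence \cite{Sm}. A closed ANR in an ANR is a strong deformation retract if its inclusion is a homotopy equivalence.

\section{Patchworked hypersurfaces}

\subsection{Weight systems}
Let $\sP\subset\bR^A$ be the simplex of probability vectors, and define $p:\sP\to\tri$ by $p(b)=\sum b_vv$. The group $N_\bR$ acts on $\sP$ by
\[
(u\cdot b)_v=b_ve^{u(v)}\Big/\sum_w b_we^{u(w)}.
\]

\begin{definition}
A \emph{weight system} on a subcomplex $\cK$ is a pair $(b,c)$, where $c\in\bC^A$ and $b:|\cK|\to\sP$ is a continuous section of $p$ with $N_\bR$-invariant image. Its \emph{hypersurface} $Y\subset|\cK|\times T$ is the zero set of
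\[
g(x,\phi)=\sum_{v\in A}c_vb_v(x)\phi(v).
\]
The system is \emph{nondegenerate} if $\sum c_vb_v(x)\phi(v)\,v\neq0$ in $M\otimes\bC$ at every point of $Y$.
\end{definition}

If $x$ lies in a face $G$, then $b(x)$ is supported in $G$. Hence $g^G=\phi(m_G)^{-1}g$ descends to $G\times T_G$. Its zero set is $Y_G=Y|_G/T^G$, where $Y|_G=Y\cap(G\times T)$. Through $b$, the group $N_\bR$ acts on $|\cK|$, preserving each open face.

\begin{example}
The barycentric coordinates $b^\cU$ of a triangulation $\cU$ of $\cK$ give a weight system. It is nondegenerate for all $c\in(\bC^*)^A$, because the vertices of a simplex are affinely independent.
\end{example}

\begin{example}\label{ex:alg}
Let $b^\alg(x)$ minimize $\sum b_v\log b_v$ on $p^{-1}(x)$. If $x$ is in the relative interior of $G$, then $b^\alg(x)$ is proportional to $(e^{u(v)})_{v\in G\cap M}$ for some $u$. The correspondence between $x$ and $u|_{M_G}$ is the moment map \cite[\S4.2]{Fu}. Under it, $g$ is a positive multiple of $f_G(e^u\phi)$, where $f=\sum c_vz^v$. So $(b^\alg,c)$ is nondegenerate exactly when $f$ is. We denote its hypersurface by $Y^f$. The part of $Y^f$ over the interior of $\tri$ is homeomorphic to $Z=\{f=0\}$.
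\end{example}

\subsection{Families}
Let $\cE$ be a union of faces of $I\times\tri$, and put $\cE_G=\cE\cap(I\times G)$. A \emph{family} over $\cE$ is a pair of continuous maps $b:\cE\to\sP$ and $c:I\to\bC^A$ that give a nondegenerate weight system for each $t\in I$.

Consider a map from the product of $\cE_G$ with a manifold to a Euclidean space. We call it \emph{locally trivial} at a zero if that zero has a neighborhood homeomorphic to $U\times B$, with $B$ an open ball about $0$, such that the map is the projection to $B$, and the open face of $I\times G$ below a point depends only on its coordinate in $U$.

\begin{lemma}\label{lem:local}
For a family over $\cE$ and a face $G$ of dimension $j$, the function $g^G$ on $\cE_G\times T_G$ is locally trivial at each zero $(t_0,x_0,\phi_0)$. The chart can be chosen to preserve $t$, with $U$ open in $(\cE_G\cap(I\times\Pi))\times\bR^{j-1}$. Here $\Pi$ is an affine hyperplane through $x_0$ that is transverse to the open face containing $x_0$.
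\end{lemma}

\begin{proof}
Choose $u\in N_\bR$ with $\sum c_vb_v\phi_0(v)u(v)\neq0$ at the given point. As $g$ vanishes there, $u$ is not constant on the support of $b(t_0,x_0)$. Let $\zeta=r+is\in\bC$ act by
\[
(t,x,\phi)\mapsto(t,\;(ru)\cdot x,\;e^{isu}\phi).
\]
The derivative of $u((ru)\cdot x)$ in $r$ is the variance of $u$ with respect to $(ru)\cdot b(t,x)$, which is positive near the given point. Thus $\Pi=\{u=u(x_0)\}$ is a local slice for the flow in $r$. Choose also a local slice $\bR^{j-1}\subset T_G$ for the flow in $s$. We obtain local coordinates $(y,\zeta)$, with $y=(t,x,\phi)$ in the product of the slices, in which
\[
g^G=\frac{\sum_v c_v(t)\,b_v(t,x)\,\phi(v-m_G)\,e^{\zeta u(v-m_G)}}{\sum_v b_v(t,x)\,e^{ru(v-m_G)}}.
\]
This is smooth in $\zeta$. Its derivative in $\zeta$ is continuous in $(y,\zeta)$ and invertible at the given point. By the inverse function theorem with parameters, $(y,g^G)$ are local coordinates.
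\end{proof}

In particular, for a nondegenerate system, $Y_G$ is a compact manifold of dimension $2j-2$ whose boundary is its part over $\partial G$.

\begin{definition}
Let $Y^0,Y^1$ be hypersurfaces of weight systems on $\cK$. Let $W\subset I\times|\cK|\times T\times\bR^L$ be a compact set with ends $Y^0$ and $Y^1$, such that each $W|_G$ is $T^G$-invariant. Put $W_G=W|_G/T^G$. A \emph{trivialization} of $W$ is a homeomorphism $I\times Y^0\to W$ that is the identity at $t=0$, carries $\{1\}\times Y^0$ onto $Y^1$, and restricts for each $G\in\cK$ to a $T^G$-equivariant homeomorphism $I\times Y^0|_G\to W|_G$.
\end{definition}

A trivialization gives a face-preserving homeomorphism $Y^0\to Y^1$ that is $T^G$-equivariant over each $G$. We call such a map an \emph{isomorphism}.

\begin{lemma}\label{lem:lift}
Suppose that $Y^0$ is nondegenerate and that $W$ is trivialized over $\partial G$. If the induced product structure on $W|_{\partial G}/T^G$ extends to a product structure $I\times Y^0_G\cong W_G$, then the trivialization extends over $G$.
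\end{lemma}

\begin{proof}
Write $W|_G\cong W_G\times T^G$. To lift the product structure we must extend a given map to $T^G$ from $(\{0\}\times Y^0_G)\cup(I\times\partial Y^0_G)$ to $I\times Y^0_G$. The former is a retract of the latter.
\end{proof}

\begin{proposition}\label{prop:family}
The zero set $W$ of a family over $I\times|\cK|$ has a trivialization that preserves $t$.
\end{proposition}

\begin{proof}
We induct on the faces. By Lemma \ref{lem:local}, $W_G\to I$ is a proper topological submersion whose fibers are manifolds with boundary. It is therefore a fiber bundle (\cite[Essay II, \S1]{KS}, \cite[\S6]{Si}). A trivialization of this bundle differs on the boundary from the one already constructed by an isotopy of $\partial Y_G^0$ starting at the identity. Extend that isotopy over a collar, and apply Lemma \ref{lem:lift}.
\end{proof}

\subsection{Regular triangulations and flips}
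We call two weight systems on $\cK$ \emph{equivalent} if a family over $I\times|\cK|$ joins them. The class of $(b^\cU,c)$ does not depend on $c\in(\bC^*)^A$. Likewise all the nondegenerate systems $(b^\alg,c)$ are equivalent.

\begin{lemma}\label{lem:viro}
If $\cU$ is a regular triangulation of $\tri$, then its weight system is equivalent to that of any nondegenerate $f$.
\end{lemma}

\begin{proof}
By regularity there is $h\in\bR^A$ such that $b^\cU(x)$ is the unique minimizer of $\sum b_vh_v$ on $p^{-1}(x)$. For $t\geq0$ let $b^t(x)$ be the minimizer of $\sum b_v(h_v+t\log b_v)$. It is unique, and the polytope $p^{-1}(x)$ varies continuously with $x$, so $b^t(x)$ is continuous in $(t,x)$. For $t>0$, the image under $b^t$ of the relative interior of $G$ consists of the probability vectors proportional to some $(e^{u(v)-h_v/t})_{v\in G\cap M}$. Hence $(b^t,c)$ is a weight system. By compactness it is nondegenerate for small $t$.

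Fix such a $t>0$. Replace $h$ by $sh$ and $c_v$ by $c_ve^{-(1-s)h_v/t}$, and let $s$ go from $1$ to $0$. Throughout, nondegeneracy of the system amounts to nondegeneracy of the fixed polynomial $\sum c_ve^{-h_v/t}z^v$. At $s=0$ we reach $b^\alg$.
\end{proof}

Let $C\subset A$ be a minimal affinely dependent set, with integral affine relation $\lambda\in\bZ^A$, and let $C_\pm=\{v\mid\pm\lambda_v>0\}$. Suppose that $C_-$ spans a simplex of a triangulation $\cU$ of $\cK$, with link of the form $\partial C_+*\cL$. Replacing $C_-*\partial C_+*\cL$ by $\partial C_-*C_+*\cL$ gives a triangulation $\cU'$. This operation is a \emph{flip}. Stellar subdivision at a new lattice point is the case $|C_+|=1$.

\begin{lemma}\label{lem:flip}
Triangulations of $\cK$ that differ by a flip have equivalent weight systems.
\end{lemma}

\begin{proof}
Let $J_x=\sP\cap(b^\cU(x)+\bR_{\geq0}\lambda)$. This is the segment, possibly a point, from $b^\cU(x)$ to $b^{\cU'}(x)$. Consider the equation
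\begin{equation}\label{eq:flip}
(1-t)\prod_{v\in C_+}b_v^{\lambda_v}=t\prod_{v\in C_-}b_v^{-\lambda_v}.
\end{equation}
If $J_x$ is a point, both products vanish on it. Otherwise the first increases strictly from $0$ along $J_x$, and the second decreases strictly to $0$. So \eqref{eq:flip} has a unique solution $b^t(x)\in J_x$. It is continuous in $(t,x)$, since its graph is closed. The union of the $J_x$ is the union of the faces of $\sP$ spanned by the simplices of $\cU$ and by the sets $C\cup\rho$ with $\rho\in\cL$. Both this union and \eqref{eq:flip} are $N_\bR$-invariant, so $(b^t,c)$ is a weight system.

Choose $c\in(\bC^*)^A$ with $\prod c_v^{\lambda_v}\notin\bR$. At a degenerate zero, $(c_vb_v\phi(v))_v$ is a nonzero complex affine relation among the points of some $C\cup\rho$, so it equals $\kappa\lambda$ for some $\kappa\in\bC^*$. Then $\prod_{v\in C}(c_vb_v)^{\lambda_v}=\prod_{v\in C}\lambda_v^{\lambda_v}$, contrary to the choice of $c$.
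\end{proof}

\begin{lemma}\label{lem:planar}
Let $\cK_0\subset\cK$ be subcomplexes such that the faces in $\cK\setminus\cK_0$ have dimension at most $2$. Two triangulations of $\cK$ that agree on $\cK_0$ are joined by flips.
\end{lemma}

\begin{proof}
By stellar subdivisions, make every lattice point of $|\cK|\setminus|\cK_0|$ a vertex of both. They now agree on $\cK_0$ and on all edges, and have the same vertices in each remaining polygon. Triangulations of a convex polygon with the same vertex set are joined by exchanges of diagonals, by Lawson's theorem \cite[\S3.4]{DRS}. These exchanges are flips in $\cK$, as the remaining polygons are maximal faces of $\cK$.
\end{proof}

\subsection{A Lefschetz theorem}

\begin{proposition}\label{prop:lef}
Let $Y$ be the hypersurface of a triangulation $\cU$ of $\tri$, or of a nondegenerate polynomial. For each face $G$ of dimension $j\geq1$, the map $Y_G\to T_G$ is $(j-1)$-connected, and $\chi(Y_G)=(-1)^{j-1}\Vol(G)$.
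\end{proposition}

\begin{proof}
By Lemma \ref{lem:viro} and Proposition \ref{prop:family} it suffices to treat triangulations. Let $\tau\subset G$ be a $k$-simplex of $\cU$, and let $Q_\tau\subset T_G$ be the image of the part of $Y_G$ over $\tau$. The projection onto $Q_\tau$ has convex fibers, so it is a homotopy equivalence.

The arguments $\alpha_v$ of the numbers $c_v\phi(v)$, for $v$ a vertex of $\tau$, define a fiber bundle $T_G\to(S^1)^{k+1}/S^1$. A point lies outside $Q_\tau$ exactly when these arguments lie in an open half circle. Such configurations form the interior of the $k$-cell $\{|\alpha_v-\alpha_w|\leq\pi\}$. Hence $(T_G,Q_\tau)$ is $(k-1)$-connected. Its Euler characteristic is $0$ if $k<j$, and $(-1)^j\Vol(\tau)$ if $k=j$.

Let $D_\tau\subset G$ be the block dual to $\tau$ in the barycentric subdivision, and put $\dot D_\tau=\bigcup_{\sigma\supsetneq\tau}D_\sigma$. Then $D_\tau$ is a cone over $\dot D_\tau$, which is a sphere or a ball of dimension $j-k-1$. Over $T_G$, the space $Y_G$ is homotopy equivalent to the homotopy colimit of the $Q_\tau$, namely
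\[
\bigcup_\tau D_\tau\times Q_\tau\subset G\times T_G.
\]
We obtain $G\times T_G$ from this subspace by attaching the pairs $(D_\tau,\dot D_\tau)\times(T_G,Q_\tau)$ in order of decreasing $\dim\tau$. Each pair is $(j-1)$-connected, and their Euler characteristics add up to $(-1)^j\Vol(G)$.
\end{proof}

\section{The skeleton}

In this section $\cT_\tri$ is any star triangulation. Let $Y$ be its hypersurface for the coefficients $c_0=-1$ and $c_v=1$, $v\neq0$.

\subsection{Embedding the skeleton into $Y$}

\begin{proposition}\label{prop:retract}
The map $(x,\phi)\mapsto(x/2,\phi)$ embeds $S$ in $Y$, and is a homotopy equivalence.
\end{proposition}

\begin{proof}
For $(x,\phi)\in\partial\tri'\times T$ put $r=\sum_vb_v^\cT(x)\phi(v)$. The map $(x,\phi)\mapsto(x/(1+r),\phi)$ identifies the set $\{r\in\bR_{\geq0}\}$ with $Y$, and $S$ is the subset $\{r=1\}$. By gluing, it suffices to show that the inclusion of $\{r=1\}$ in $\{r\in\bR_{\geq0}\}$ is an equivalence over each closed simplex $\tau\in\cT$.

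The $k$ vertices of $\tau$ are linearly independent, so evaluation at them is a fiber bundle $T\to(S^1)^k$. The two sets over $\tau$ project to $T$ with convex fibers. Their images are the preimages of
\[
E=\{\text{some }\phi(v)\text{ equals }1\}\quad\text{and}\quad E'=\{\conv\{\phi(v)\}\text{ meets }\bR_{\geq0}\}.
\]
In angular coordinates, the complement of $E$ is the open cube $(0,2\pi)^k$. The complement of $E'$ is the open convex subset of this cube on which all $|\alpha_v-\alpha_w|<\pi$. Radial projection from $(\pi,\dots,\pi)$ therefore deformation retracts $E'$ onto $E$.
\end{proof}

\subsection{The homotopy type}
Let $T_0$ be the $n$-skeleton of $T\cong(S^1)^{n+1}$ in the product cell structure, and put $V=\Vol(\tri)$.

\begin{theorem}\label{thm:homotopy}
The space $S$ is homotopy equivalent to $T_0\vee\bigvee^{V-1}S^n$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:lef} and \ref{prop:retract}, the projection $S\to T$ is $n$-connected and $\chi(S)=(-1)^nV$. Also $S$ is a finite complex of dimension $n$. This settles the cases $n\leq1$, so assume $n\geq2$.

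Put $R=\bZ[\pi_1T]=\bZ[t_0^{\pm1},\dots,t_n^{\pm1}]$, and let $\mathfrak a$ be its augmentation ideal. Regard $(T,S)$ as a pair by means of the mapping cylinder. The chain complex of its universal cover is finite and free, lies in degrees at most $n+1$, and has no homology below degree $n+1$. Hence
\[
P=\pi_n(S)\cong\pi_{n+1}(T,S)\cong H_{n+1}(\widetilde T,\widetilde S)
\]
is stably free of rank $V$, and $H_{n+1}(T,S)=P/\mathfrak aP$. Finitely generated projective $R$-modules are free \cite{Sw}, so $P\cong R^V$. In the exact sequence
\[
0\to H_{n+1}(T)\to P/\mathfrak aP\to H_n(S),
\]
the last group is torsion free. So the fundamental class of $T$ maps to a primitive vector. We can thus choose a basis $e_1,\dots,e_V$ of $P$ such that $e_1$ reduces to this vector.

Since $S\to T$ is $n$-connected, the inclusion of $T_0$ lifts up to homotopy to a map $\iota:T_0\to S$. Now $\pi_n(T_0)$ is free of rank one over $R$, generated by the attaching map $a$ of the top cell of $T$, and $\iota_*a\equiv e_1$ modulo $\mathfrak aP$. Changing $\iota$ on its $n+1$ cells of dimension $n$ by classes $\gamma_i\in P$ changes $\iota_*a$ by $\sum\pm(t_i-1)\gamma_i$. So we may assume $\iota_*a=e_1$. Then $\iota,e_2,\dots,e_V$ define a map $T_0\vee\bigvee^{V-1}S^n\to S$ that is an isomorphism on $\pi_1$ and on the homology of the universal covers.
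\end{proof}

\section{Surgery along the faces}

\subsection{Transversality and cancellation}
A \emph{framed manifold over} a space is a compact manifold with a map to that space and a stable trivialization of its tangent microbundle. We need two results from the literature. The first is transversality together with the Pontryagin--Thom construction for topological manifolds; see \cite[Essay II, \S1, Essay III, Thm.~1.1, and Essay IV]{KS}. We regard $S^L$ as $\bR^L\cup\{\infty\}$.

\begin{theorem}\label{thm:PT}
Let $X$ be a compact parallelized manifold of dimension at least $7$, and let $L$ be large compared to $\dim X$. Let $\Phi:X\times S^L\to S^{L+2}$ send $X\times\{\infty\}$ to $\infty$. Suppose that over a collar of $\partial X$, the map $\Phi$ is independent of the collar coordinate and is a submersion near its zeros.

Then $\Phi$ is homotopic, relative to a smaller collar and to $\infty$, to a map that is a submersion near its zero set $W$. This zero set is a framed manifold over $X$. Every framed manifold over $X$ that is framed bordant to $W$ relative to the boundary arises in the same way.
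\end{theorem}

Next let $q\geq2$, and let $Y$ be a framed $2q$-manifold over a torus $T^j$ of dimension $j$, with $Y\to T^j$ a $q$-connected map. Then $\pi_q(Y)$ carries Wall's intersection and self-intersection forms $(\lambda,\mu)$ over $\bZ[\bZ^j]$. A \emph{hyperbolic plane} is the span of a pair $e,e'$ with $\mu(e)=\mu(e')=0$ and $\lambda(e,e')=1$.

\begin{theorem}[Kreck, Crowley--Sixt]\label{thm:cancel}
Let $Y^0,Y^1$ be two such manifolds with the same Euler characteristic. Let $W$ be a framed manifold over $T^j$ with
\[
\partial W=Y^0\cup(I\times\partial Y^0)\cup Y^1.
\]
Suppose that $\pi_q(Y^1)$ contains $j+3$ mutually orthogonal hyperbolic planes. Then $W$ is framed bordant over $T^j$, relative to its boundary, to a manifold $W'$ on which the given product structure extends to $W'\cong I\times Y^0$.
\end{theorem}

\begin{proof}
By \cite[Thms.~3 and 4]{Kr}, $W$ has an obstruction in the monoid $l_{2q+1}(\bZ[\bZ^j])$, and it is bordant relative to its boundary to an $s$-cobordism if this obstruction is elementary. The dimensions $q=3,7$ are not exceptional here, because $\pi_{q+1}(T^j)=0$. The obstruction comes with a quadratic form, which is the form of the chosen end pulled back to a free module. For a polycyclic group of Hirsch length $j$, every element of the monoid whose form splits off $j+3$ hyperbolic planes is elementary \cite[\S1.2 and \S7]{CS}. Finally apply the topological $s$-cobordism theorem. In dimension five it holds because abelian groups are good; see \cite[Thm.~7.1A]{FQ} and \cite{PRT}.
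\end{proof}

\subsection{Wide faces}

\begin{lemma}\label{lem:wide}
Let $f$ be nondegenerate and let $G$ be a wide face of dimension $j$. For any framing, $\pi_{j-1}(Y^f_G)$ contains $j+3$ mutually orthogonal hyperbolic planes.
\end{lemma}

\begin{proof}
Let $G\supset m+5\conv\{0,u_1,\dots,u_j\}$, with $u_1,\dots,u_j\in M_G$ linearly independent. The functions $w_i=z^{u_i}-1$ are local coordinates at every point of $\Hom(M_G,\bC^*)$. Put
\[
F=w_1^5+w_2^5+w_3^5+\sum_{i=4}^jw_i^2(w_i-1)^2.
\]
Then $z^mF$ is supported in $G$. The hypersurface $F=0$ has at least $2^{j-3}$ singular points of type $x_1^5+x_2^5+x_3^5+x_4^2+\dots+x_j^2$. A nearby nondegenerate hypersurface with Newton polytope $G$ therefore contains $2^{j-3}$ disjoint copies of the Milnor fiber of this singularity. By Proposition \ref{prop:family}, so does $Y^f_G$.

The Milnor fiber is $(j-2)$-connected \cite{Mi}, and in particular simply connected. On the classes it carries, $\lambda$ is therefore the integral intersection form, and $\mu$ is a quadratic refinement of it. Classes from different copies are orthogonal. Since $8\cdot2^{j-3}\geq j+3$, it suffices to find eight orthogonal hyperbolic planes in each copy. Adding two squares changes the intersection form only by a sign \cite[\S2.8]{AGV}, so there are two cases.

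For $j=3$ the Milnor fiber is the complement of a hyperplane section in the Fermat quintic surface. Its second homology surjects onto the primitive lattice of the quintic. This lattice is even, with signature $(8,44)$ and discriminant group $\bZ/5$. An indefinite even lattice with cyclic discriminant group and rank at least $4$ splits off a hyperbolic plane \cite[Cor.~1.13.5]{Ni}. Apply this eight times. As $\lambda(e,e)=2\mu(e)$, this settles all odd $j$.

For even $j$ the form is skew of rank $64$. The eigenvalues of the monodromy are $-\xi^{a_1+a_2+a_3}$, where $\xi=e^{2\pi i/5}$ and $1\leq a_i\leq4$. Up to sign, the determinant of the form is $\prod(1+\xi^{a_1+a_2+a_3})$; see \cite[\S\S8--9]{Mi}. The exponent is divisible by $5$ for $12$ triples, and takes each nonzero residue $13$ times. As $\prod_{a=1}^4(1+\xi^a)=1$, the determinant is $2^{12}$. So at least $26$ of the $32$ blocks in the skew normal form are unimodular. By Arf's classification, their sum contains $25$ orthogonal hyperbolic planes for any refinement $\mu$.
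\end{proof}

\subsection{The patchworked hypersurface is algebraic}
The next theorem applies to all triangulations, star or not.

\begin{theorem}\label{thm:homeo}
Let $\cU$ be a triangulation of $\tri$, and let $\cK$ be a subcomplex containing all narrow faces. Suppose that $\cU|_\cK$ is joined by flips to the restriction of a regular triangulation of $\tri$. Then the hypersurface $Y^0$ of $\cU$ is isomorphic to $Y^1=Y^f$, for every nondegenerate $f$.
\end{theorem}

\begin{proof}
For a subcomplex $\cK'\supset\cK$ put $\cE(\cK')=(I\times|\cK'|)\cup(\{0,1\}\times\tri)$. By Lemmas \ref{lem:viro} and \ref{lem:flip} there is a family $(b,c)$ over $\cE(\cK)$ that is the system of $\cU$ at $t=0$ and that of $f$ at $t=1$. Extend each $c_vb_v$ to a continuous function $a_v$ on $I\times\tri$ that vanishes over the faces not containing $v$. Fix a large $L$, and define
\[
\Phi:I\times\tri\times T\times S^L\to S^{L+2}=(\bC\times\bR^L)\cup\{\infty\}
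\]
by $\Phi(t,x,\phi,y)=(\sum a_v(t,x)\phi(v),\,y)$, with $y=\infty$ going to $\infty$.

Let $S^1$ act on the target by rotating $\bC$. For each face $G$, the map $\Phi^G=\phi(m_G)^{-1}\Phi$ descends to $I\times G\times T_G\times S^L$. We will change $\Phi$ by homotopies that preserve this property and are constant on $\{y=\infty\}$ and over $\cE(\cK)$. Call $\Phi$ \emph{good over} $\cK'$ if the following hold.
\begin{enumerate}
\item[(a)] For every face $G$ of $\tri$, the restriction of $\Phi^G$ to $\cE(\cK')_G\times T_G\times\bR^L$ is locally trivial at each zero.
\item[(b)] The zero set of $\Phi$ over $I\times|\cK'|$ has a trivialization.
\end{enumerate}
By Lemma \ref{lem:local} and Proposition \ref{prop:family}, $\Phi$ is good over $\cK$. Suppose it is good over $\cK'$, and let $H$ be a minimal face not in $\cK'$. We will make it good over $\cK'\cup\{H\}$. This suffices, since (b) for the complex of all faces gives the theorem.

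\emph{Step 1: a bordism over $H$.} The face $H$ is wide, of dimension $j\geq3$. Put $X=I\times H\times T_H$, a manifold of dimension $2j+1$ that is homotopy equivalent to $T_H$. As $\partial(I\times H)\subset\cE(\cK')$, condition (a) says that $\Phi^H$ is a submersion near its zeros over $\partial X$. By (b), these zeros form the closed manifold
\[
Y^0_H\cup(I\times\partial Y^0_H)\cup Y^1_H.
\]
After a homotopy relative to $\partial X$, we may assume that $\Phi^H$ is independent of the collar coordinate on a collar of $\partial(I\times H)$. Theorem \ref{thm:PT} now gives a framed manifold $W$ over $T_H$ with the above boundary.

\emph{Step 2: cancellation.} Put $q=j-1\geq2$. By Proposition \ref{prop:lef}, the maps $Y^0_H\to T_H$ and $Y^1_H\to T_H$ are $q$-connected, and the two manifolds have the same Euler characteristic. By Lemma \ref{lem:wide}, Theorem \ref{thm:cancel} applies. It replaces $W$ by a product $W'$. By the last assertion of Theorem \ref{thm:PT}, a homotopy relative to a collar makes $\Phi^H$ a submersion near its zeros, with zero set $W'$.

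We extend the homotopies of Steps 1 and 2 to $\Phi$. Take them to be constant over $\{0,1\}\times\tri$ and over the faces not containing $H$. For the faces $G\supsetneq H$, in order of increasing dimension, apply homotopy extension to $\Phi^G$ and the pair $(I\times G,\partial(I\times G))$.

\emph{Step 3: the new map is good.} Condition (b) follows from Lemma \ref{lem:lift}. For (a), only faces $G\supset H$ and zeros over $I\times H$ need attention. Over $I\times H$ we have
\[
\Phi^G=\phi(m_H-m_G)\,\Phi^H,
\]
where $\Phi^H$ is pulled back along $T_G\to T_H$.

At a zero over $\partial(I\times H)$, take a chart provided by (a) for $\cK'$. It preserves the part over $\partial(I\times H)$. As $\Phi^G$ is independent of the collar coordinate, we can extend the chart by the product of this part with the collar interval.

At a zero over the interior of $I\times H$, the map $\Phi^H$ is a submersion. If $m_G\in H$, then $m_G=m_H$ and there is nothing more to check. Otherwise $m_G$ is not in the affine span of $H$. Then $\phi(m_H-m_G)$ is one of a system of local coordinates along the fibers of $T_G\to T_H$, and rotating the ball $B$ by this coordinate gives the required chart.
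\end{proof}

\begin{remark}
Wideness enters only through Lemma \ref{lem:wide}, so any face satisfying its conclusion may be counted as wide. The method does not reach all faces. For example, the hypersurface of a pyramid of height one is an open subset of an algebraic torus, and so has no hyperbolic planes.
\end{remark}

\subsection{Proof of the Main Theorem}
(1) Choose a regular star triangulation of $\tri$, for instance by pulling $0$ first. Its hypersurface is homeomorphic to $Y^f$ by Lemma \ref{lem:viro} and Proposition \ref{prop:family}, and $Z$ is the interior of $Y^f$. By Proposition \ref{prop:retract} and Theorem \ref{thm:homotopy}, $Z$ has the stated homotopy type, and so does $S$. As $S$ is a polyhedron of dimension $n$ and $Z\times\bR$ is a smooth manifold of dimension $2n+1$, general position turns a homotopy equivalence $S\to Z\times\bR$ into an embedding. Its image is a deformation retract.

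(2) We check the hypothesis of Theorem \ref{thm:homeo} for $\cU=\cT_\tri$. In the first case, let $\cK_0$ be the subcomplex generated by the narrow faces of dimension at least $3$. Let $\cK$ be its union with all faces of dimension at most $2$, and apply Lemma \ref{lem:planar}.

If instead $n\leq2$, then $\partial\tri'$ has dimension at most $2$. By Lemma \ref{lem:planar}, flips join $\cT$ to the triangulation of $\partial\tri'$ induced by a regular star triangulation. Coning from $0$ turns them into flips of $\tri$, and we take $\cK$ to consist of all faces.

In both cases the manifold $Y$ of Proposition \ref{prop:retract} is isomorphic to $Y^f$. Using a collar, embed $Y^f$ in its interior $Z$ by a homotopy equivalence. The composite $S\to Y\cong Y^f\to Z$ is an embedding and a homotopy equivalence, so its image is a strong deformation retract. \qed

\section{Hypersurfaces in affine toric varieties}

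\subsection{The general setup}
Let $\tri^0$ be the union of the relative interiors of the faces that contain $0$. These faces correspond to the faces of $K$. Let $\sim$ be the relation on $\tri^0\times T$ that divides by $T^G$ over the relative interior of $G$.

The moment map identifies $(\tri^0\times T)/\!\sim$ with $\Spec\bC[K\cap M]$ \cite[\S\S4.1--4.2]{Fu}. By Example \ref{ex:alg}, it identifies $(Y^f|_{\tri^0})/\!\sim$ with the hypersurface $\overline Z$ defined by $f$. For $x\in\partial\tri'$, the point $x/2$ lies in the relative interior of the face $G\ni0$ that generates $K_x$, and $K_x\cap M$ generates $M_G$. So the embedding of Proposition \ref{prop:retract} identifies $S/\!\sim$ with $S_{\tri,\cT,K}$.

\subsection{Proof of Theorem \ref{thm:cones}}
Put $Y'=Y|_{\tri^0}$. The isomorphism $Y\cong Y^f$ constructed above preserves faces and is equivariant, so it induces a homeomorphism of $Y'/\!\sim$ with $\overline Z$. It remains to show that the inclusion of $S/\!\sim$ in $Y'/\!\sim$ is a homotopy equivalence.

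Let $G$ be a face containing $0$. By Proposition \ref{prop:retract} applied to $G$, the map $S|_G/T^G\to Y_G$ is an equivalence. The open subset $Y'|_G/T^G$ of the manifold $Y_G$ contains its interior. Hence
\[
S|_G/T^G\to Y'|_G/T^G
\]
is an equivalence too. The same holds if we divide by $T^{G'}$ for a face $G'\supset G$, since this multiplies both sides by a torus. Gluing over the proper faces of $G$ that contain $0$, we find that $S|_{\partial G}/T^G\to Y'|_{\partial G}/T^G$ is an equivalence.

Now $(Y'|_G)/\!\sim$ is the pushout of
\[
Y'|_G/T^G\hookleftarrow Y'|_{\partial G}/T^G\to(Y'|_{\partial G})/\!\sim,
\]
and likewise for $S$. The left arrows are cofibrations. By induction on $\dim G$, the inclusion of $(S|_G)/\!\sim$ in $(Y'|_G)/\!\sim$ is an equivalence. The same pushouts show that $S/\!\sim$ is a compact ANR. Taking $G=\tri$, we conclude that $S_{\tri,\cT,K}$ is a strong deformation retract of $\overline Z$. \qed

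\end{document}
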